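\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\of}{\omega_f}
\DeclareMathOperator{\rk}{rank}

\title{Slopes of trigonal fibred surfaces by counting monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Barja and Stoppino that a
relatively minimal trigonal fibration of even genus $g\geq 6$ and Maroni
invariant $0$ has slope at least $(5g-6)/g$. We filter the canonical and
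bicanonical direct images by leading monomials and average the degrees of the
graded pieces. No invariant theory is used. The proof also covers fibrations in
plane quintics, and the bound is sharp in both cases.
\end{abstract}

\medskip

{\small {\it MSC 2020:} Primary 14D06, Secondary 14J10, 14H10}

\bigskip

\section{Introduction and preliminaries}

Let $f\colon S\longrightarrow B$ be a fibred surface: a surjective morphism with
connected fibres from a smooth complex projective surface to a smooth curve of
genus $b$. Assume that the general fibre has genus $g\geq 2$ and that $f$ is
relatively minimal, i.e.\ no fibre contains a $(-1)$-curve. Put $K_f=K_S-f^*K_B$
and $\of=\cO_S(K_f)$. The relative invariants of $f$ are
\begin{equation}\label{invariants}
K_f^2=K_S^2-8(g-1)(b-1),\qquad
\chi_f=\deg f_*\of=\chi(\cO_S)-(g-1)(b-1).
\end{equation}
If $f$ is not locally trivial, then $\chi_f>0$, and the {\it slope} of $f$ is
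$s(f)=K_f^2/\chi_f$.

The slope is always at least $4-4/g$ (\cite{X}, \cite{C-H}), a value attained by
hyperelliptic fibrations. For trigonal fibrations the following stronger bounds
were obtained.

\medskip

\noindent{\it (Konno, \cite{Ko}) In genus $g\geq 6$ one has
$s(f)\geq 14(g-1)/(3g+1)$.}

\medskip

\noindent{\it (Stankova-Frenkel, \cite{S-F}) For semistable $f$ one has
$s(f)\geq 24(g-1)/(5g+1)$. In even genus and Maroni invariant $0$ this improves
to $(5g-6)/g$, under further restrictions on the singular fibres.}

\medskip

Harris and Stankova-Frenkel conjectured that these restrictions are unnecessary.
Barja and Stoppino removed them, together with semistability, in the main theorem
of \cite{B-S} (Theorems 1.6 and 3.3 there). This is the result we reprove.

\begin{theorem}[Barja--Stoppino]\label{main}
Suppose that the general fibre of a relatively minimal fibred surface $f$ is a
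trigonal curve of even genus $g\geq 6$ with Maroni invariant $0$, or a smooth
plane quintic (so that $g=6$). Then
\begin{equation}\label{bound}
K_f^2\geq \frac{5g-6}{g}\,\chi_f .
\end{equation}
In each case, and for each such $g$, equality holds for some $f$ with $\chi_f>0$.
\end{theorem}

The proof in \cite{B-S} takes place on a threefold, the desingularized relative
quadric hull of $f$. It combines Konno's results on that threefold, Kempf's
semistability theorem for homogeneous varieties \cite{K}, and a version of the
Cornalba--Harris theorem. For families of stable trigonal curves, Deopurkar and
Patel \cite{D-P} gave another proof, by computing the class of the Maroni divisor
on a space of admissible covers.

The simplest earlier proof that we know, and the closest to ours, is due to
Fedorchuk and Jensen (\cite{F-J}, Sections 3 and 5). They work only in degree
two, where the bound takes the form
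\begin{equation}\label{mu}
\mu(f_*\of^{2})\geq 2\,\mu(f_*\of),\qquad \mu=\deg/\rk .
\end{equation}
By Kempf's theorem the second Hilbert point of the general fibre is semistable,
so some invariant polynomial does not vanish at it. The argument of Cornalba and
Harris then turns this polynomial into (\ref{mu}). Their proof thus rests on the
Hilbert--Mumford criterion and on Kempf's theory of optimal destabilizing
subgroups.

\medskip

We keep the reduction to (\ref{mu}) and prove that inequality directly. On a
general fibre, canonical forms multiply like polynomials. Ordering the monomials
gives filtrations of $f_*\of$ and $f_*\of^2$, after a finite pull-back, whose
graded pieces are line bundles $\cL_u$ and $\cN_w$ indexed by monomials.
Multiplication gives non-zero maps $\cL_u\otimes\cL_v\to\cN_{uv}$, and (\ref{mu})
is an average of the resulting inequalities between degrees. This argument, given
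in Section 2, replaces both Kempf's theorem and the Cornalba--Harris theorem. In
Section 3 we apply it to fibred surfaces, using only adjunction and the standard
formula for $\deg f_*\of^2$.

The ingredients have precedents. Filtrations of $f_*\of$ were applied to slopes
by Xiao \cite{X}, and combined with the multiplication into $f_*\of^2$ by Lu and
Zuo \cite{L-Z}; they use the Harder--Narasimhan filtration. Filtering by leading
monomials is the basic device of Gr\"obner theory. Averages over monomials are
used to check stability with respect to a torus, after a reduction by invariant
theory, in \cite{M-S}, \cite[Section 2]{AFS} and \cite[Section 4.2]{B-I}. What we
add is the observation that the monomial filtration makes such an average bound
the degrees on $B$ directly, so that no stability statement is needed.

\section{Leading monomials and the slope of vector bundles}

Fix one or more disjoint groups of variables and a multidegree $d$, that is, a
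degree for each group. Let $M_d$ be the set of monomials of multidegree $d$, and
let $P_d$ be the complex vector space they span. We shall need two cases: ternary
forms, and bihomogeneous forms in two pairs of variables.

The following lemma says that two monomials can be chosen at random, not
independently, so that each of them and their product are uniformly distributed.
It is a form of a classical property of P\'olya's urn.

\begin{lemma}\label{count}
There is a finite non-empty list of pairs $(u_i,v_i)\in M_d\times M_d$,
$i\in I$, such that the $u_i$ run through all elements of $M_d$ equally often, so
do the $v_i$, and the products $u_iv_i$ run through all elements of $M_{2d}$
equally often.
\end{lemma}

\begin{proof}
Suppose first that there is one group, with $r$ variables. Write a monomial of
degree $d$ as a word in $d$ stars and $r-1$ bars; for example, $x_1^2x_3$ is
$**|\,|\,*$ when $r=3$. Let $I$ be the set of words in $d$ red stars, $d$ blue
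stars and $r-1$ bars. For $i\in I$, let $u_i$ be obtained by erasing the blue
stars, and $v_i$ by erasing the red ones. Then $u_iv_i$ is obtained by forgetting
the colours.

To recover $i$ from $u_i$, or from $v_i$, we choose freely the positions of the
$d$ erased stars, in $\binom{2d+r-1}{d}$ ways. To recover $i$ from $u_iv_i$ we
choose freely which $d$ stars are red, in $\binom{2d}{d}$ ways. Neither number
depends on the monomial.

For several groups of variables, take the Cartesian product of the lists.
\end{proof}

\begin{theorem}\label{bundles}
Let $m\colon\cE\otimes\cE\longrightarrow\cF$ be a morphism of locally free
sheaves on a smooth projective curve $B$. Suppose that for general $t\in B$ the
fibres of $\cE$ and $\cF$ at $t$ have bases $(e_u)_{u\in M_d}$ and
$(e'_w)_{w\in M_{2d}}$ such that
\begin{equation}\label{table}
m(e_u\otimes e_v)=e'_{uv}\qquad\text{for all } u,v\in M_d .
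\end{equation}
Then $\mu(\cF)\geq 2\mu(\cE)$.
\end{theorem}

\begin{proof}
We may assume that such bases exist at the generic point of $B$. Indeed, the
equations (\ref{table}) define a closed subset of the bundle of pairs of frames
of $\cE$ and $\cF$. This subset dominates $B$, so it contains an irreducible
curve dominating $B$. Pull $\cE$, $\cF$ and $m$ back to the smooth projective
model of that curve. This provides the bases, and it multiplies $\mu(\cE)$ and
$\mu(\cF)$ by the same positive integer.

Order the monomials lexicographically, so that $u'<u$ implies $u'v<uv$. Let
$\cE_{\leq u}$ (resp.\ $\cE_{<u}$) be the saturated subsheaf of $\cE$ spanned at
the generic point by the $e_{u'}$ with $u'\leq u$ (resp.\ $u'<u$). Define
$\cF_{\leq w}$ and $\cF_{<w}$ in the same way. The quotients
$$
\cL_u=\cE_{\leq u}/\cE_{<u},\qquad \cN_w=\cF_{\leq w}/\cF_{<w}
$$
are torsion free of rank one, hence line bundles. By additivity of the degree,
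$\mu(\cE)$ is the average of the numbers $\deg\cL_u$, and $\mu(\cF)$ is the
average of the numbers $\deg\cN_w$.

The map $m$ sends $\cE_{\leq u}\otimes\cE_{\leq v}$ into $\cF_{\leq uv}$, and it
sends $\cE_{<u}\otimes\cE_{\leq v}$ and $\cE_{\leq u}\otimes\cE_{<v}$ into
$\cF_{<uv}$. This holds at the generic point by (\ref{table}), and then
everywhere because the targets are saturated. So $m$ induces a map
$\cL_u\otimes\cL_v\to\cN_{uv}$, which is non-zero by (\ref{table}). Hence
\begin{equation}\label{degrees}
\deg\cN_{uv}\geq\deg\cL_u+\deg\cL_v\qquad\text{for all } u,v\in M_d .
\end{equation}
Average (\ref{degrees}) over the pairs of Lemma \ref{count}. The left side
becomes $\mu(\cF)$ and the right side becomes $2\mu(\cE)$.
\end{proof}

\section{The slope of trigonal and plane quintic fibrations}

Let $f\colon S\longrightarrow B$ be as in Theorem \ref{main}, and let $C$ be a
general fibre.

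\begin{remark}\label{maroni}
A trigonal canonical curve lies on a rational normal scroll $\mathbb{F}_c$ whose
ruling cuts out the $g^1_3$, and $c$ is by definition its {\it Maroni invariant}.
If $c=0$, then $C$ is a smooth curve of some bidegree $(3,k+1)$ on
$Y=\pr^1\times\pr^1$. Adjunction gives $g=2k$ and $\omega_C=\cO_C(d)$ with
$d=(1,k-1)$. Conversely, every smooth curve of this bidegree with $k\geq3$ is
trigonal with $c=0$, since $\cO_Y(d)$ embeds $Y$ as a scroll and $C$ canonically.

For a smooth plane quintic we put $Y=\pr^2$ and $d=2$, so that again
$\omega_C=\cO_C(d)$. In \cite{B-S} this case is described as that of a curve of
genus $6$ with a $g^2_5$, understood to be non-hyperelliptic. The two
descriptions agree. By Clifford's theorem such a $g^2_5$ has no base points. As
$5$ is prime, it maps the curve birationally onto a plane quintic, which is
smooth because its arithmetic genus is $6$.
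\end{remark}

We need two standard facts, and include their proofs.

\begin{proposition}\label{facts}
With $d$ as in Remark \ref{maroni}:

i) restriction of forms to $C$ gives isomorphisms $P_d\cong H^0(C,\omega_C)$ and
$P_{2d}\cong H^0(C,\omega_C^2)$, compatible with multiplication;

ii) $\deg f_*\of^2=K_f^2+\chi_f$.
\end{proposition}

\begin{proof}
i) Both restriction maps are injective, because the equation of $C$ cannot divide
a non-zero form of multidegree $d$ or $2d$. Indeed, in the trigonal case it has
degree $3>2$ in the first pair of variables, and in the plane case it has degree
$5>4$. The dimensions of $P_d$ and $P_{2d}$ are $2k$ and $3(2k-1)$ in the first
case, and $6$ and $15$ in the second. In both cases they equal
$g=h^0(\omega_C)$ and $3g-3=h^0(\omega_C^2)$.

ii) Since $f$ is relatively minimal, $K_f$ is $f$-nef and $f$-big. For any such
divisor $D$ one has $R^1f_*\cO_S(K_f+D)=0$ (relative Kawamata--Viehweg vanishing,
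\cite[Theorem 1-2-3]{KMM}). So $R^1f_*\of^2=0$ and
$\chi(B,f_*\of^2)=\chi(S,\of^2)$. By Riemann--Roch on $B$ and on $S$, this reads
$$
\deg f_*\of^2-3(g-1)(b-1)=\chi(\cO_S)+K_f^2-4(g-1)(b-1).
$$
Now use (\ref{invariants}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\cE=f_*\of$ and $\cF=f_*\of^2$, and let $m$ be the multiplication map. At a
general point of $B$ the fibres of $\cE$ and $\cF$ are $H^0(C,\omega_C)$ and
$H^0(C,\omega_C^2)$. By Proposition \ref{facts} i), the monomials give bases of
these spaces satisfying (\ref{table}). Theorem \ref{bundles} and Proposition
\ref{facts} ii) yield
$$
\frac{K_f^2+\chi_f}{3g-3}\geq \frac{2\chi_f}{g},
$$
which is (\ref{bound}). Equality is attained in the next example.
\end{proof}

\begin{example}\label{sharp}
We use the usual pencils (cf.\ \cite{T} and \cite[Example 3.4]{B-S}). Take any
smooth $C\subset Y$ as in Remark \ref{maroni}, and a member of $|C|$ meeting $C$
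transversally. The total space $S\subset Y\times\pr^1$ of the pencil they span is
the blow-up of $Y$ at $C^2$ points. Let $f\colon S\longrightarrow\pr^1$ be the
projection. Its general fibre is a smooth member of $|C|$. By adjunction, $\of$
is the restriction of the ample line bundle $\cO_Y(d)\boxtimes\cO_{\pr^1}(1)$, so
$f$ is relatively minimal.

The pair $(K_Y^2,C^2)$ is $(8,3g+6)$ in the trigonal case and $(9,25)$ for plane
quintics. In both cases $K_S^2=K_Y^2-C^2=2-3g$ and $\chi(\cO_S)=1$. Then
(\ref{invariants}) gives $K_f^2=5g-6$ and $\chi_f=g$.
\end{example}

\begin{remark}
The base change in Theorem \ref{bundles} is applied to the two vector bundles,
and not to the surface. No semistable reduction takes place, and the singular
fibres may be arbitrary. They enter only through the relative minimality used in
Proposition \ref{facts} ii).
\end{remark}

\end{document}
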